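# Singularities of inner functions of Fatou components: the sharp bound in class $\mathcal B$, and its failure outside

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a transcendental entire function with bounded singular set and $p$ tracts. We prove that the inner function associated to $f$ on any periodic Fatou component has at most $p$ singularities. Nothing is assumed about the position or the orbits of the singular values. We also construct an entire function of order one with an attracting basin whose inner function is singular at every point of the circle.

## 1. Introduction

Let $f$ be a transcendental entire function, $U$ a periodic Fatou component, and $V$ the Fatou component containing $f(U)$. Both are simply connected. If $\varphi:\mathbb D\to U$ and $\psi:\mathbb D\to V$ are Riemann maps, then $g=\psi^{-1}\circ f\circ\varphi$ is an inner function, said to be *associated* to $f|_U$. If $U=V$ we take $\psi=\varphi$. Let $\operatorname{Sing}(g)$ be the set of points of $\mathbb T=\partial\mathbb D$ across which $g$ has no holomorphic extension.

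Let $S(f)$ be the closure of the set of critical and finite asymptotic values of $f$. The class $\mathcal B$ consists of those $f$ for which $S(f)$ is bounded. The *tracts* of $f\in\mathcal B$ are the components of $\{|f|>R\}$, for large $R$.

### Previous results

Evdoridou, Fagella, Jarque and Sixsmith [EFJS, Theorem 1.5] proved that if $f$ is hyperbolic and $U$ is invariant, then $\#\operatorname{Sing}(g)$ is at most the number of tracts.

The best previous result is due to Evdoridou, Rempe and Sixsmith [ERS, Theorem 1.2 and Corollary 1.3]. They described $\operatorname{Sing}(g)$ when $S(f)\cap V$ is compact, and deduced the same bound for $f\in\mathcal B$ with $S(f)$ contained in the Fatou set. They remark that general principles appear very difficult to obtain when singular values accumulate on the boundary of the component.

In that situation, Jové and Fagella [JF, Theorem C] and Jové [J, Theorem B] showed that $\operatorname{Sing}(g)$ has measure zero, under hypotheses on the postsingular set. Whether associated inner functions always behave well at the boundary is raised as a question in [Bet].

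### New results

**Theorem A.** *Let $f\in\mathcal B$ have $p<\infty$ tracts, and let $U$ be any periodic Fatou component of $f$. Then an inner function associated to $f|_U$ has at most $p$ singularities. In particular, if $f\in\mathcal B$ has finite order $\rho$, there are at most $2\rho$ singularities.*

The last sentence follows from the Denjoy–Carleman–Ahlfors theorem. Both bounds are attained by $\lambda\cos(z^{p/2})$ for small $\lambda\neq0$, by [EFJS, Theorem 1.1].

Following [BFJK], a map is *singularly nice* on an invariant component if $g$ has a finite angular derivative at every point of a punctured neighbourhood, in $\mathbb T$, of some singularity. By Theorem A this hypothesis holds for every invariant component of infinite degree, if $f\in\mathcal B$ has finitely many tracts.

The assumption $f\in\mathcal B$ cannot be dropped, even for functions of finite order.

**Theorem B.** *There are $a_k\in\mathbb C$ with $|a_k|\ge 2^k$ such that the function of order one*
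$$f(z)=\frac z2\,e^z\prod_{k\ge1}\Big(1-\frac z{a_k}\Big)$$
*has the following property. The inner function associated to the immediate basin $U$ of $0$ is singular at every point of $\mathbb T$. Moreover, $f|_U$ is not singularly nice.*

To prove Theorem A, we separate any two singularities by unbounded connected sets that lie in the tracts. The main difficulty is that $\infty$ is not known to be accessible from $U$. If it is not accessible, we construct infinitely many accessible periodic points of bounded period (Proposition 2) and join one of them to $\infty$ outside $U$.

## 2. Preliminaries

Write $D_R=\{|z|<R\}$. A sequence of sets *tends to $\infty$* if each compact subset of $\mathbb C$ meets only finitely many of them. A *basin* is an invariant attracting or parabolic Fatou component of a transcendental entire function. We use basic iteration theory [Ber] and the following facts.

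**(F1)** [G, §II.6] A nonconstant inner function $g$ extends meromorphically to $\widehat{\mathbb C}\setminus\operatorname{Sing}(g)$. We have $g^{-1}(\mathbb T)=\mathbb T\setminus \operatorname{Sing}(g)$, and $g'\ne0$ on this set. The set $\operatorname{Sing}(g)$ is empty exactly when $g$ is a finite Blaschke product. For almost every $\omega\in\mathbb D$, it is the set of accumulation points of $g^{-1}(\omega)$; call such $\omega$ *generic*. Since $g$ is locally conformal on $\mathbb T\setminus\operatorname{Sing}(g)$, for any inner $g_1$ we have
$$\xi\in\mathbb T\setminus\operatorname{Sing}(g),\quad g(\xi)\in\operatorname{Sing}(g_1)\quad\Longrightarrow\quad \xi\in\operatorname{Sing}(g_1\circ g).\tag{1}$$

**(F2)** [P, Chapters 1–2] A Riemann map $\varphi:\mathbb D\to U$ has finite radial limits almost everywhere, and these are not constant on any set of positive measure. If a curve $\gamma$ in $U$ lands at $x\in\partial U\cup\{\infty\}$, then $\varphi^{-1}(\gamma)$ lands at a point of $\mathbb T$ where $\varphi$ has radial limit $x$. We call that point the *foot* of $\gamma$.

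**(F3)** For each $\varepsilon>0$ there is $t$ such that, for every univalent $\varphi:\mathbb D\to\mathbb C$, every curve on which $|\varphi-\varphi(0)|\ge t|\varphi'(0)|$ has diameter less than $\varepsilon$.

Indeed, by Koebe's growth theorem the curve lies within $t^{-1/2}$ of $\mathbb T$. Normalised univalent functions are uniformly bounded in $H^{1/3}$, by Prawitz's theorem. So the Hardy–Littlewood maximal theorem shows that the radial projection of the curve has length $O(t^{-1/3})$.

**(F4)** [EL] Iterates of a function in $\mathcal B$ lie in $\mathcal B$, and such functions have no Baker domains.

**(F5)** ([BD, Lemmas 8 and 9], [Ba, Theorem 2.24]; see also [ERS, §1].) If $H$ is the inner function of a basin, then no point of $\mathbb T$ has a neighbourhood on which the iterates of $H$ are defined and normal.

**(F6)** (Janiszewski's theorem [P, Chapter 1].) Let $K_1,K_2\subset\widehat{\mathbb C}$ be compact, with $K_1\cap K_2$ connected. If neither set separates two given points, then their union does not separate them.

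Part (b) of the next lemma is in [BD].

**Lemma 1.** *Let $H$ be the inner function of a basin of infinite degree. Then:*

(a) *$H$ or $H^2$ has at least three singularities;*

(b) *$\bigcup_{n\ge1}\operatorname{Sing}(H^n)$ is dense in $\mathbb T$.*

*Proof.* (a) Suppose that $\operatorname{Sing}(H)$ is finite, and let $\zeta$ be one of its points. It is an essential singularity. By Picard's theorem, some point of $\mathbb T$ has infinitely many preimages on one of the arcs of $\mathbb T\setminus\operatorname{Sing}(H)$. As $\arg H$ is strictly monotone there, that arc contains infinitely many preimages of $\zeta$. By (1) these are singularities of $H^2$.

(b) Suppose that an open arc $I$ misses the union. By (1), all iterates of $H$ are defined on $(\widehat{\mathbb C}\setminus\mathbb T)\cup I$ and omit $\operatorname{Sing}(H)\cup\operatorname{Sing}(H^2)$. By (a) and Montel's theorem they are normal, contrary to (F5). ∎

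## 3. Periodic points when infinity is inaccessible

The following result holds for all transcendental entire functions. Pulling back a path so that it lands at a fixed point is an idea of Fatou. Here a length–area estimate replaces the usual hypothesis on the postsingular set.

**Proposition 2.** *Let $U$ be a basin of infinite degree of $F$, and suppose that $\infty$ is not accessible from $U$. Then some iterate of $F$ has infinitely many fixed points that are accessible boundary points of $U$.*

*Proof.* Let $H=\varphi^{-1}\circ F\circ\varphi$. Replacing $F$ by $F^2$ if necessary, we may assume that $H$ has three distinct singularities $\zeta_1,\zeta_2,\zeta_3$. Let $z_*$ be the fixed point to which the iterates converge in $U$. Let $Z$ consist of $z_*$ and the critical values of all iterates of $F$. This set is countable and forward invariant.

We have the following lifting property.

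**(L)** *A path $\sigma:[0,1]\to\mathbb C$ with $\sigma([0,1))\subset U\setminus Z$ has a unique lift under $F^n$ starting at any given preimage of $\sigma(0)$ in $U$. The lift lies in $U$, except perhaps for its endpoint.*

To see this, note that a lift defined on $[0,t)$ stays in $U$. Its cluster set at $t$ is a connected subset of the countable set $F^{-n}(\sigma(t))\cup\{\infty\}$, so it is a single point. That point is finite because $\infty$ is inaccessible. If $t<1$ it is not critical, and the lift continues.

**Step 1: infinitely many separated pullbacks.** Choose a generic $\omega$ for $H$ with $\varphi(\omega)\notin Z$. By (F2) there are three hyperbolic geodesic rays from $\omega$ such that:

- their endpoints separate $\zeta_1,\zeta_2,\zeta_3$ from one another in $\mathbb T$;
- their images under $\varphi$ avoid $Z$ and land at three distinct finite points.

Let $Y$ be their union. Let $S_j$ be the component of $\mathbb D\setminus Y$ containing the points of $\mathbb D$ near $\zeta_j$.

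Fix $j$, and choose distinct points $\omega_k\to\zeta_j$ with $H(\omega_k)=\omega$. By (L), $Y$ lifts under $H$ to a tripod $Y_k$ centred at $\omega_k$. The legs of $\varphi(Y_k)$ land at distinct finite points, so their feet are distinct.

We claim that $\varphi(Y_k)$ tends to $\infty$. Otherwise some closed leg $\sigma$ of $\varphi(Y)$ has lifts $\sigma_k$ such that, along a subsequence, $\sigma_k(t_k)\to z\in\mathbb C$ and $t_k\to t$. Take a disc $B'$ about $\sigma(t)$ so small that the component $B$ of $F^{-1}(B')$ containing $z$ is bounded. Fix $t'<1$ close to $t$. For large $k$, the path $\sigma$ stays in $B'$ between $t'$ and $t_k$, so $\sigma_k(t')$ lies in the finite set $B\cap F^{-1}(\sigma(t'))$. Two of the lifts then agree at $t'$, and hence at $0$. This contradiction proves the claim.

By (F3), $Y_k$ shrinks to $\zeta_j$. The landing points of $\varphi(Y_k)$ are finite and tend to $\infty$, so by (F2) $\zeta_j$ is a foot for only finitely many $k$. Thus, for large $k$, $Y_k$ cuts $\mathbb D$ into three Jordan domains, only one of which has $\zeta_j$ in its closure. If $Y_k$ lies in a small disc about $\zeta_j$, so do two of these domains, because the rest of $\mathbb D$ is connected. We can therefore choose one of them, $Q_k$, so that $\overline{Q_k}$ shrinks to $\zeta_j$ without containing it.

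Since $Y_k\subset H^{-1}(Y)$, the domain $Q_k$ contains a component of $H^{-1}(S_i)$ for some $i$. Passing to a subsequence, we may assume that $i=\tau(j)$ is independent of $k$, that $Q_k\subset S_j$, and that the closures $\overline{Q_k}$ are pairwise disjoint. Do this for $j=1,2,3$.

For each $n\ge1$, every $Q_k$ belonging to the index $j$ contains a component of $H^{-n}(S_{\tau^n(j)})$. Indeed, by induction $S_{\tau(j)}$ contains a component $C'$ of $H^{-(n-1)}(S_{\tau^n(j)})$. A component $C\subset Q_k$ of $H^{-1}(S_{\tau(j)})$ has dense image in $S_{\tau(j)}$, by (L). Hence $C$ contains a component of $H^{-1}(C')$.

Choose $j$ and $1\le s\le3$ with $\tau^s(j)=j$. Put $G=F^s$ and $N=\varphi(S_j)$. We have found components $N_k$ of $G^{-1}(N)$ with
$$N_k\subset\varphi(Q_k)\subset N .$$

**Step 2: an invariant curve in each $N_k$.** For $w\in U\setminus Z$ set
$$\Phi(w)=\sum_{n\ge1}\ \sum_{G^n(z)=w}\frac1{|(G^n)'(z)|^2(1+|z|^2)^2}.$$
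If $K\subset U\setminus\{z_*\}$ is compact, there is $n_0$ such that $G^n(K)\cap K=\emptyset$ for $n\ge n_0$. So no point lies in more than $n_0$ of the sets $G^{-n}(K)$. Changing variables,
$$\int_K\Phi\,dA=\sum_{n\ge1}\int_{G^{-n}(K)}\frac{dA(z)}{(1+|z|^2)^2}\le \pi n_0 .$$
By Fubini's theorem, for almost every pair $(u,v)$ with $[u,v]\subset U\setminus\{z_*\}$, the segment $[u,v]$ avoids $Z$ and $\Phi$ is integrable along it.

Take a polygonal path in $N\setminus\{z_*\}$ with vertices $G(z),v_1,\dots,v_r,z$, where $r\ge1$, $z\in N_k$ and $G'(z)\ne0$. For almost every small perturbation of $(z,v_1,\dots,v_r)$, the resulting path $\Gamma_0$ avoids $Z$ and satisfies $\int_{\Gamma_0}\Phi\,|dw|<\infty$.

Using (L), let $\Gamma_{n+1}$ be the lift of $\Gamma_n$ under $G$ that starts at the endpoint of $\Gamma_n$. Since $N_k\subset N$ is a component of $G^{-1}(N)$, induction gives $\Gamma_n\subset N_k$ for $n\ge1$. By the Cauchy–Schwarz inequality, the spherical lengths $\ell_n$ of the paths $\Gamma_n$ satisfy
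$$\sum_{n\ge1}\ell_n^2\le \operatorname{length}(\Gamma_0)\int_{\Gamma_0}\Phi\,|dw|<\infty .$$

The $\Gamma_n$ together form a curve $\gamma_k:[0,\infty)\to U$ with $G(\gamma_k(t+1))=\gamma_k(t)$. As $\ell_n\to0$, every finite cluster point of $\gamma_k$ is fixed by $G$. The cluster set is therefore connected and countable, so $\gamma_k$ converges to a point $x_k$. By hypothesis $x_k\ne\infty$, so $G(x_k)=x_k$.

If $x_k\in U$, then $x_k=z_*$ and $\varphi^{-1}(z_*)\in\overline{Q_k}$. This happens for at most one $k$, which we discard. Thus $x_k\in\partial U$, and the foot of $\gamma_k$ lies in $\overline{Q_k}$.

**Step 3: the $x_k$ are distinct.** Suppose that $x_k=x_l=x$ with $k\ne l$. Join $\gamma_k(0)$ to $\gamma_l(0)$ by a path $\beta$ in $U$. The two feet are distinct, so $\varphi^{-1}(\gamma_k\cup\beta\cup\gamma_l)$ contains a crosscut of $\mathbb D$ joining them. Its image $C$, together with $x$, is a Jordan curve. Let $\Delta$ be the bounded domain it encloses.

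The iterates of $G$ are uniformly bounded on compact subsets of $U$, and
$$G^n(\gamma_k)\subset\gamma_k\cup\bigcup_{i\ge0}G^i(\gamma_k([0,1])).$$
The same holds for $\gamma_l$, so the iterates are uniformly bounded on $\partial\Delta$. By the maximum principle and Montel's theorem, $\Delta$ lies in the Fatou set. It meets $U$, so $\Delta\subset U$.

Hence $\varphi^{-1}(\Delta)$ is one side of the crosscut. Since $\overline\Delta\cap\partial U=\{x\}$, the map $\varphi$ has radial limit $x$ on an arc of $\mathbb T$. This contradicts (F2). ∎

## 4. Proof of Theorem A

A *tether* for $U$ is a pair $(\gamma,X)$, where $X\subset\widehat{\mathbb C}\setminus U$ is a compact connected set containing $\infty$, and $\gamma:[0,1)\to U$ is a curve landing at a point of $X$. We allow $X=\{\infty\}$. The *support* of the tether is $\gamma\cup(X\setminus\{\infty\})$, which is closed in $\mathbb C$. Its *foot* is the foot of $\gamma$.

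**Lemma 3.** *Let $U$ be a basin of infinite degree of $F\in\mathcal B$. For every $R$ there is a tether whose support lies in a simply connected domain $\Omega\subset\{|z|>R\}$.*

*Proof.* We are free to increase $R$. Suppose first that a curve in $U$ lands at $\infty$. Take $R$ so large that $D_R$ meets $\partial U$. Then the components of $U\setminus\overline{D_R}$ are simply connected. One of them contains a tail $\gamma$ of the curve, and we take $X=\{\infty\}$.

Otherwise, Proposition 2 gives an iterate $G\in\mathcal B$ with infinitely many accessible fixed points in $\partial U$. Choose $r$ with $S(G)\subset D_r$, and choose a component of $\{|G|=r\}$. It is a simple analytic curve tending to $\infty$ at both ends. Take $R>r$ so large that $D_R$ meets this curve and contains the limit $z_*$ of the iterates in $U$. Let $\delta$ be the tail of the curve from its last point $b$ on $\partial D_R$, and set
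$$\Omega=\mathbb C\setminus(\overline{D_R}\cup\delta).$$

This domain is simply connected. Each component $A$ of $G^{-1}(\Omega)$, a *fundamental domain*, is mapped conformally onto $\Omega$. We have $\overline A\cap\delta=\emptyset$, since $|G|=r$ on $\delta$. Only finitely many of the sets $\overline A$ meet a given compact set. This is because $G$ is locally injective over $\overline\Omega$, and $\Omega$ has at most two local sides at each finite boundary point.

*Each $A$ contains only finitely many fixed points of $G$.* We use the logarithmic estimate of [EL]. Let $L$ be a branch of $\log z$ on $\Omega$. Let $L_b$ be the branch of $\log(z-b)$ on $\mathbb C\setminus\delta$ with $L_b-L=\operatorname{Log}(1-b/z)$ on $\Omega$. There is a conformal map $\theta$ from $\{\operatorname{Re}u>\log R\}$ onto the component of $\{|G|>R\}$ containing $A$, such that
$$G\circ\theta=\exp,\qquad \theta\circ L=(G|_A)^{-1}.$$
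Put $\Psi=L_b\circ\theta$. Since $\exp\circ\Psi$ is injective, the image of $\Psi$ contains no disc of radius greater than $\pi$. By Koebe's theorem, $|\Psi'|\le1/2$ on $\{\operatorname{Re}u\ge\log R+8\pi\}$.

Let $x,y\in A$ be fixed points of modulus at least $Re^{8\pi}$. They lie in $\Omega$, and $\Psi(L(x))=L_b(x)$, and likewise for $y$. Hence
$$|L_b(x)-L_b(y)|\le\tfrac12|L(x)-L(y)|\le\tfrac12|L_b(x)-L_b(y)|+1 .$$
So the fixed points in $A$ form a bounded set, which is therefore finite.

A fixed point of modulus greater than $R$ is not on $\delta$, so it lies in $\Omega$ and in some $A$. Consequently some accessible fixed point $x\in\partial U$ lies in a fundamental domain $A$ with $\overline A\subset\Omega$.

Extend $\kappa=(G|_A)^{-1}$ continuously by $\kappa(\infty)=\infty$. Then
$$X=\bigcap_{n\ge0}\kappa^n(\overline A\cup\{\infty\})$$
is a nested intersection of continua containing $x$ and $\infty$. The $G$-orbits of its finite points stay in $\overline A$, so they do not converge to $z_*$. Hence $X\cap U=\emptyset$. Let $\gamma$ be a curve in $U\cap\Omega$ landing at $x$. ∎

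In the next two statements, $f\in\mathcal B$, the domain $U$ is a basin of infinite degree of $F=f^m$, and $H=\varphi^{-1}\circ F\circ\varphi$. Lemma 4 adapts the method used in [BD] to pull back curves to infinity.

**Lemma 4.** *For every open arc $I\subset\mathbb T$ and every $R_0>0$, there is a tether with foot in $I$ such that $|f|>R_0$ on its support.*

*Proof.* By Lemma 1 there are $n\ge1$ and $\zeta\in I\cap\operatorname{Sing}(H^n)$. Choose $R$ with
$$S(F^n)\cup f^{mn-1}(\overline{D_{R_0}})\subset D_R.\tag{2}$$
Take $(\gamma,X)$ and $\Omega$ from Lemma 3, and let $T$ be the support. Moving the starting point $w$ of $\gamma$ within $U\cap\Omega$, we may assume that $\varphi^{-1}(w)$ is generic for $H^n$. Thus there are distinct $w_k\in U$ with $F^n(w_k)=w$ and $\varphi^{-1}(w_k)\to\zeta$.

Let $\kappa_k$ be the branch of $F^{-n}$ on $\Omega$ with $\kappa_k(w)=w_k$, extended continuously by $\kappa_k(\infty)=\infty$. Since $U$ is a component of $F^{-n}(U)$, we have $\kappa_k(\gamma)\subset U$ and $\kappa_k(X)\cap U=\emptyset$. So $(\kappa_k(\gamma),\kappa_k(X))$ is a tether. By (2), $|f|>R_0$ on its support $\kappa_k(T)$.

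The sets $\kappa_k(T)$ lie in distinct components of $F^{-n}(\Omega)$. A finite accumulation point of this sequence of sets would belong to the closed set $F^{-n}(T)$, and hence to one of the open components of $F^{-n}(\Omega)$. This is impossible, so $\kappa_k(T)$ tends to $\infty$. By (F3), $\varphi^{-1}(\kappa_k(\gamma))$ shrinks to $\zeta$. Hence the foot lies in $I$ for large $k$. ∎

**Proposition 5.** *Let $\alpha_k$ be paths in $\mathbb C$ that tend to $\infty$ and on which $f$ is uniformly bounded. Suppose that their endpoints $z_k,z_k'$ lie in $U$, with $\varphi^{-1}(z_k)\to\zeta$ and $\varphi^{-1}(z_k')\to\zeta'$. Then $\zeta=\zeta'$.*

*Proof.* Both limits lie on $\mathbb T$. Suppose that they differ, and let $|f|\le R_0$ on all the $\alpha_k$. Lemma 4 gives tethers $(\gamma_1,X_1)$ and $(\gamma_2,X_2)$, with feet in different components of $\mathbb T\setminus\{\zeta,\zeta'\}$, that miss every $\alpha_k$. Join their starting points by a path $\beta$ in $U$, and put
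$$K=X_1\cup\gamma_1\cup\beta\cup\gamma_2\cup X_2 .$$

For large $k$, the path $\alpha_k$ misses $\beta$, so the compact set $K$ does not separate $z_k$ from $z_k'$. Nor does $\widehat{\mathbb C}\setminus U$. The intersection of these two sets is $X_1\cup X_2$, which is connected because both pieces contain $\infty$. By (F6), $z_k$ and $z_k'$ lie in the same component of $U\setminus K$.

But the curve $\varphi^{-1}(\gamma_1\cup\beta\cup\gamma_2)$ separates the points of $\mathbb D$ near $\zeta$ from those near $\zeta'$. This is a contradiction. ∎

*Proof of Theorem A.* Suppose that $g=\psi^{-1}\circ f\circ\varphi$ has distinct singularities $\zeta_0,\dots,\zeta_p$. By (F1) there are $w\in V$ and points $z_{j,k}\in U$ with
$$f(z_{j,k})=w,\qquad \varphi^{-1}(z_{j,k})\to\zeta_j\quad(k\to\infty).$$
Since $f^{-1}(w)$ is closed and discrete, $z_{j,k}\to\infty$. If $m$ is the period of $U$, then $f^m$ has infinite degree on $U$. So $U$ is not a Siegel disc, and by (F4) it is a basin of $f^m$.

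Choose $R_0$ with $S(f)\cup\{w\}\subset D_{R_0}$, and let $E=\{|f|\le R_0\}$. This closed set is the complement of the $p$ tracts. The tracts have disjoint closures in $\mathbb C$, and each is bounded by one simple curve tending to $\infty$ at both ends. Hence $E$ is homeomorphic to a closed disc with $p$ boundary points removed.

After passing to subsequences, each of the $p+1$ sequences $(z_{j,k})_k$ converges in this model to one of the $p$ removed points. Two of them converge to the same point. Their terms can then be joined by paths in $E$ that tend to $\infty$. This contradicts Proposition 5. ∎

## 5. Proof of Theorem B

Let $\mathcal F$ be the space of transcendental entire functions with $f(0)=0$ and $f'(0)=1/2$, with the topology of locally uniform convergence. For $f\in\mathcal F$, let $U_f$ be the immediate basin of $0$. Let $\varphi_f$ be its Riemann map with $\varphi_f(0)=0$ and $\varphi_f'(0)>0$, and let $h_f$ be the associated inner function.

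Suppose that $f_n\to f$ in $\mathcal F$. Each compact subset of $U_f$ lies in $U_{f_n}$ for large $n$. Repelling periodic points are dense in the Julia set and persist under perturbation, so each point of $\partial U_f$ is a limit of points of $\partial U_{f_n}$. By Carathéodory's kernel theorem [P, Chapter 1], $\varphi_f$, $\varphi_f^{-1}$ and $h_f$ depend continuously on $f$, uniformly on compact sets.

Let $\mathcal E$ be the set of $f\in\mathcal F$ of the form $P(z)e^z$, with $P$ a polynomial, such that $(-\infty,0]\subset U_f$. It contains $ze^z/2$.

**Lemma 6.** *Let $f\in\mathcal E$, $\xi\in\mathbb T$ and $0<\varepsilon<1/3$. Put $B=\{u\in\mathbb D:|u-\xi|<3\varepsilon\}$. There are arbitrarily large $a\in\mathbb C$ such that $f_a(z)=(1-z/a)f(z)$ belongs to $\mathcal E$ and $h_{f_a}$ has a critical point in $B$.*

*Proof.* Write $U_a,\varphi_a,h_a$ for the objects belonging to $f_a$. Note that $f_a\to f$ as $a\to\infty$.

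**Choice of constants.** Let $\Sigma_r=\{\operatorname{Re}z<-r,\ |\operatorname{Im}z|<1\}$. There are $\eta,r_0>0$ such that, for all $|a|\ge1$,
$$|f_a(z)|\le\tfrac34|z|\ \text{ on }D_\eta,\qquad f_a(\Sigma_{r_0})\subset D_\eta,$$
and such that the same holds for $f$. For large $a$ we have $[-r_0-1,0]\subset U_a$. Hence $\Sigma_{r_0}\subset U_a$ and $f_a\in\mathcal E$.

The only finite asymptotic value of $f_a$ is $0$. Its critical points are the zeros of $(z-a)(P+P')+P$. As $a\to\infty$, all but one of them converge to the zeros of $P+P'$. Summing the roots shows that the remaining one is $c(a)=a+O(1)$. It depends continuously on $a$ for large $a$.

Choose $R$ so that, for all large $a$:

- all critical points of $f_a$ other than $c(a)$ lie in $D_R$;
- every curve in $U_a\setminus\overline{D_R}$ has $\varphi_a$-preimage of diameter less than $\varepsilon$.

The second condition can be met by (F3), since $\varphi_a'(0)\to\varphi_f'(0)$.

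The map $f:U_f\to U_f$ is not proper, because $f\to0$ along the negative axis. So it has infinite degree. By Lemma 1, some $h_f^m$ has a singularity at distance less than $\varepsilon$ from $\xi$. Choose $r>r_0$ larger than $|f_a^j(z)|$ for all $|a|\ge1$, $|z|\le R$ and $0\le j\le m$. By (F1) there is $b\in U_f$ with
$$f^m(b)\in\Sigma_r,\qquad |\varphi_f^{-1}(b)-\xi|<\varepsilon .$$
The same point $b$ has these properties for $f_a$ when $a$ is large.

For $0\le j\le m$, let $W_j(a)$ be the component of $f_a^{-(m-j)}(\Sigma_r)$ containing $f_a^j(b)$. These domains are simply connected and lie in $U_a\setminus\overline{D_R}$. In particular,
$$\varphi_a^{-1}(W_0(a))\subset B.\tag{3}$$

**A winding argument.** Take any $A>2|b|$ so large that all the above holds on the circle $|a|=A$, and $|c(a)-a|<A/2$ there. Suppose that for every $a$ on this circle, $h_a$ has no critical point in $B$.

Choose $M>r$ larger than $|f_a^m(z)|$ for all $|a|=A$ and $|z|\le2A$. Put
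$$W'(a)=W_0(a)\cap f_a^{-m}(\Sigma_M)\subset\{|z|>2A\}.$$
This set is nonempty, because $f_a^m$ has finitely many singular values and paths in $\Sigma_r$ avoiding them can be lifted. Its components are components of $f_a^{-m}(\Sigma_M)$. They are unbounded, since a bounded component would be mapped onto $\Sigma_M$.

We claim that *there is a branch $\lambda_a$ of $\log(1-c(a)/z)$ on $W_0(a)$ that equals the principal branch on all of $W'(a)$.*

Suppose first that $c(a)\notin U_a$. Then no $W_j(a)$ contains a critical point or an asymptotic value of $f_a$. Each map $f_a:W_j(a)\to W_{j+1}(a)$ is therefore a covering, and hence conformal. So $W'(a)$ is connected. The claim follows because $W_0(a)$ is simply connected and omits $0$ and $c(a)$.

Suppose instead that $c(a)\in U_a$. Then $\varphi_a^{-1}(c(a))$ is a critical point of $h_a$, so it lies in $\mathbb D\setminus B$. This set is path connected and contains $0$. By (3), there is a simple arc $\alpha$ from $0$ to $c(a)$ that misses $W_0(a)$. On $\widehat{\mathbb C}\setminus\alpha$ there is a branch of $\log(1-c(a)/z)$ vanishing at $\infty$. It equals the principal branch on every unbounded connected subset of $\{|z|>2A\}\setminus\alpha$, and hence on $W'(a)$. This proves the claim.

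The branch $\lambda_a$ is unique. Its value at $b$ is obtained by continuing the principal branch along any path in $W_0(a)$ from $W'(a)$ to $b$. By compactness, such a path serves for all nearby parameters too. Thus $a\mapsto\lambda_a(b)$ is a continuous logarithm of $1-c(a)/b$ on $|a|=A$.

But $|c(a)-b-a|<A$, so $1-c(a)/b$ winds once around $0$ as $a$ traverses the circle. This contradiction proves the lemma. ∎

*Proof of Theorem B.* Enumerate as $B_1,B_2,\dots$ the sets $B$ of Lemma 6 for which $\xi$ is a root of unity and $\varepsilon$ is rational. By continuity of $f\mapsto h_f$ and Hurwitz's theorem, each set
$$\mathcal O_k=\{f\in\mathcal F: h_f\text{ has a critical point in }B_k\}$$
is open in $\mathcal F$. Fix a metric $d$ for locally uniform convergence.

Start with $f_0=ze^z/2$. By Lemma 6 we can inductively choose
$$f_k=(1-z/a_k)f_{k-1}\in\mathcal E\cap\mathcal O_k$$
and numbers $\delta_k>0$ such that:

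- $|a_k|\ge2^k$;
- $d(f_k,f_{k-1})\le2^{-k}\delta_i$ for all $1\le i<k$;
- the closed ball of radius $\delta_k$ about $f_k$ in $\mathcal F$ lies in $\mathcal O_k$.

The limit $f$ has the stated form and belongs to $\mathcal F$. It has order one because the infinite product has order zero. Since $d(f,f_k)\le\delta_k$, it lies in every $\mathcal O_k$. Hence the zeros of $h_f'$ accumulate at every point of $\mathbb T$, and $\operatorname{Sing}(h_f)=\mathbb T$.

Finally, let $\omega$ be generic for $h_f$. For each $n\ge1$, the set
$$\{\xi\in\mathbb T:\ |h_f(t\xi)-\omega|<1/n\ \text{ for some }t\in(1-1/n,1)\}$$
is open, and it is dense by (F1). Applying Baire's theorem with two different generic values shows that $h_f$ has no radial limit on a dense subset of $\mathbb T$. It has no angular derivative at those points, so $f|_{U_f}$ is not singularly nice. ∎
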